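\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\vt}{\widetilde{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
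\DeclareMathOperator{\Gr}{Gr}
\begin{document}
\title[Log discrepancies and minimal exponent]
{Log discrepancies of complete intersections\\and minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the optimal lower bound that the minimal exponent imposes on the log discrepancies of a local complete intersection. At a singular point of a subvariety of codimension $r$ with minimal exponent $r+e>r$, the minimal log discrepancy is at least $de$, where $d\ges2$ is the largest order of a minimal generator of the defining ideal. Equality holds for general homogeneous complete intersections of any multidegree in this range. In particular, $k$-Du~Bois and $k$-rational singular points have minimal log discrepancy at least $2k$ and $2k+1$ respectively.

The main step is an upper bound for the minimal exponent of a function: if the function is integral over an ideal generated by products of two non-units, then its minimal exponent does not exceed the log canonical threshold of that ideal. This rests on a calculation with the first non-zero member of the Hodge filtration in the graded pieces of the $V$-filtration. We give applications to Jacobian ideals and to jet schemes.
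\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
The {\it minimal exponent\/} of a hypersurface is the negative of the largest root of its reduced Bernstein-Sato polynomial, see \cite{Sa1,Sa2}. Chen, Dirks, Musta\c t\u a and Olano \cite{CDMO} extended it to a local complete intersection $Z$ of codimension $r$ in a smooth complex variety $X$. We write $\alt_x(Z)$ for its value at $x\in Z$, and put
$$e_x(Z):=\alt_x(Z)-r.$$
This number does not depend on the embedding, and it is finite exactly at the singular points. Near $x$, the singularities of $Z$ are {\it $k$-Du~Bois\/} if and only if $e_x(Z)\ges k$, and {\it $k$-rational\/} if and only if $e_x(Z)>k$, see \cite{MP2,CDMO,CDM1}, and also \cite{MOPW,JKSY,FL} for these notions.
\sk
For $k=0$ the two conditions can be expressed by {\it discrepancies.} The first says that $(X,I_Z^r)$ is log canonical, and the second that $Z$ has canonical singularities. This raises the problem of what the conditions with $k>0$, and more generally the value of $e_x(Z)$, imply for discrepancies. Multiplier ideals give no direct answer, since the log canonical threshold of $I_Z$ is $\min(\alt_x(Z),r)$. An embedded resolution bounds the minimal exponent of a hypersurface {\it from below\/} \cite{MP1}, and the exact description in \cite{CM} involves higher direct images of logarithmic forms. What the problem requires is a bound {\it from above\/} in terms of an arbitrary divisor over the singularity. The upper bounds known to us come from ordinary or weighted blow-ups and from hyperplane sections, see \cite{MP1,DM,CDMO,CDM2}; see also \cite{Le} for semi-quasihomogeneous and non-degenerate complete intersections.
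\sk
To state the answer, let $\xi$ be a point of $Z$, not necessarily closed. Let $e_\xi(Z)$ be the value of $e_x(Z)$ at a general closed point $x$ of its closure. With $I\subset\m_\xi\subset\OO_{X,\xi}$ the ideal of $Z$ and the maximal ideal, set
$$d_\xi(Z):=\max\{\,j\mid I\cap\m_\xi^j\not\subset\m_\xi I\,\}.$$
This is the {\it largest\/} order of a minimal generator of $I$. It is finite by the Artin-Rees lemma, and it is at least 2 if $\xi$ is a singular point. We denote by $A_Z(E)$ the log discrepancy of a prime divisor $E$ over $Z$, and by $\mld_\xi(Z)$ its minimum over the divisors whose center has generic point $\xi$.
\msn
{\bf Theorem~1.} {\it Let $\xi$ be a singular point of a local complete intersection $Z$. Set $d:=d_\xi(Z)$, $e:=e_\xi(Z)$, and assume $e>0$. Then every prime divisor $E$ over $Z$ centered at $\xi$ satisfies
$$A_Z(E)\ges de\,\ord_E(\m_\xi).\leqno(1)$$
In particular}
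$$\mld_\xi(Z)\ges de\ges 2e.\leqno(2)$$
\ms
The coefficient $de$ cannot be improved. It is equal to the minimal log discrepancy for the cone over any general Fano complete intersection, see (2.6) below.
\msn
{\bf Corollary~1.} {\it Let $\xi$ be a singular point of a local complete intersection $Z$, and $k\ges1$. If $Z$ is $k$-Du~Bois, then $\mld_\xi(Z)\ges k\,d_\xi(Z)\ges2k$. If $Z$ is $k$-rational, then $\mld_\xi(Z)\ges k\,d_\xi(Z)+1\ges2k+1$. Thus $1$-Du~Bois local complete intersections have terminal singularities.}
\msn
{\bf Remark 1.} For a {\it hypersurface,} $d$ is the multiplicity, and a general hyperplane section through the point lowers the minimal exponent by at most $1/d$, see \cite[Theorem~1.5]{DM}. Combined with inversion of adjunction, this already gives (2) for $r=1$, as well as (1) with $de$ replaced by its integer part. Theorem~1 treats every codimension and has the exact coefficient. Our proof does not use hyperplane sections.
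\ms
Theorem~1 is a special case of a statement about more general ideals. Let $x\in X$ be a closed point. We call a non-zero ideal $\fb\subset\OO_{X,x}$ {\it decomposable\/} if
$$\fb=(a_1b_1,\dots,a_mb_m)\quad\hbox{with}\quad a_i,b_i\in\m_x.$$
Examples are products of two non-zero proper ideals, and non-zero monomial ideals contained in $\m_x^2$.
\msn
{\bf Theorem~2.} {\it Let $Z\subset X$ be defined at a closed point $x$ by a regular sequence $f_1,\dots,f_r$, with $e:=e_x(Z)>0$. Assume that one of the $f_i$ is integral over a decomposable ideal $\fb$. Then the pairs
$$(X,\,f_1\cdots f_r\cdot\fb^{\,e})\qquad\hbox{and}\qquad(Z,\,(\fb\,\OO_Z)^e)$$
are log canonical at $x$.}
\ms
The exponent $e$ is optimal for {\it every\/} decomposable ideal, see Proposition~(2.6). The upper bound needed for the proof is the following. It makes no assumption on the size of the minimal exponent or on the dimension of the singular locus.
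\msn
{\bf Theorem~3.} {\it If a non-zero $f\in\OO_{X,x}$ is integral over a decomposable ideal $\fb$, then}
$$\alt_x(f)\les\lct_x(\fb).\leqno(3)$$
\ms
For monomial ideals this is the bound by weighted blow-ups mentioned above. The hypothesis cannot be weakened to $\fb\subset\m_x^2$, since the thresholds of the ideals $(f)+\m_x^N$ tend to $\lct_x(f)\les1$.
\msn
{\bf Corollary~2.} {\it Let $0\ne f\in\m_x^2$, let $x_1,\dots,x_n$ be local coordinates centered at $x$, and let $J_f$ be the Jacobian ideal. Then
$$\alt_x(f)\les\lct_x(x_1\dd_1f,\dots,x_n\dd_nf)\les\lct_x(\m_xJ_f).\leqno(4)$$
If $f$ is a minimal generator of the ideal of a local complete intersection $Z$ with $e:=e_x(Z)>0$, then every prime divisor $E$ over $Z$ centered at $x$ satisfies}
$$A_Z(E)\ges e\bigl(\ord_E(\m_x)+\ord_E(J_f)\bigr).\leqno(5)$$
\ms
A local complete intersection has rational singularities if and only if all its jet schemes are irreducible \cite{Mu1}, and terminal singularities if and only if they are all normal \cite{EM1}. Theorem~1 gives further information at the higher levels.
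\msn
{\bf Corollary~3.} {\it Let $Z$ be a local complete intersection variety with $e_x(Z)\ges e>0$ for all $x\in Z$. Then the singular locus of every jet scheme of $Z$ has codimension at least $2e$. If $e>3/2$, for instance if $Z$ is $2$-Du~Bois, then all the jet schemes of $Z$ are locally factorial.}
\ms
Theorem~3 is first proved for a function which is {\it strictly\/} integral over an arbitrary ideal, see Proposition~(2.1). In that case one coordinate of the graph embedding acts nilpotently on the class of the generator of the lowest Hodge piece in $\Gr_V$, and this controls the minimal exponent. We then add variables that play the role of roots of the factors $a_i,b_i$. This makes the dependence strict at an arbitrarily small cost.
\sk
Section 1 collects the known results that we use. Section 2 contains the proofs and the examples showing optimality.

\bsn\bsn
\vbox{\centerline{\bf 1. Minimal exponent and log canonical threshold}
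\bsn
This section fixes the notation and states the results quoted from the literature.}
\msn
{\bf 1.1.~Hypersurfaces.} All varieties are complex algebraic, and points are closed unless they are denoted by $\xi$. Let $f\ne0$ be a regular function on a smooth irreducible variety $X$, vanishing at $x$. The minimal exponent $\alt_x(f)$ is a positive rational number if $f\in\m_x^2$, and is $\infty$ otherwise. It is unchanged by analytic coordinate changes, by multiplication of $f$ by a unit, and by smooth pull-backs. It is lower semicontinuous in $x\in f^{-1}(0)$ for the Zariski topology. We also use the following four properties. For the first three see \cite{MP1} or \cite[Theorem~1.2]{CDMO}, and for the last see \cite[Theorem~0.8]{Sa2}.
\msn
(a) {\it Restriction.} If $Y\subset X$ is a smooth subvariety through $x$ and $f|_Y\ne0$, then $\alt_x(f|_Y)\les\alt_x(f)$.
\msn
(b) {\it Semicontinuity.} Let $F$ be a regular function on $X\times S$, with $S$ smooth and irreducible, such that $F_s:=F|_{X\times\{s\}}$ is non-zero and vanishes at $x$ for all $s\in S$. Then $\{s\in S\mid\alt_x(F_s)\ges\alpha\}$ is open for every rational $\alpha$.
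\msn
(c) {\it Generic restriction.} Let $F$ be a regular function on $X\times S$ with all $F_s\ne0$. For $s$ in a dense open subset of $S$ we have $\alt_{x'}(F_s)=\alt_{(x',s)}(F)$ at every zero $x'$ of $F_s$.
\msn
(d) {\it Thom-Sebastiani formula.} If $\phi(w)$ is a non-constant homogeneous polynomial in new variables, then $\alt_{(x,0)}(f+\phi)=\alt_x(f)+\alt_0(\phi)$.
\msn
{\bf 1.2.~Several functions.} Let $c_1,\dots,c_s$ be non-zero regular functions on $X$ vanishing at $x$. Let $\fc$ be the ideal they generate, and set
$$g:=y_1c_1+\dots+y_sc_s\quad\hbox{on}\quad X\times\A^s.$$
The reduced Bernstein-Sato polynomial of $g$ is the Bernstein-Sato polynomial of $\fc$ by \cite{Mu2}, and the largest root of the latter is $-\lct(\fc)$ by \cite{BMS}. Since $g$ is homogeneous in $y$, lower semicontinuity gives the local form
$$\alt_{(x,y)}(g)\ges\alt_{(x,0)}(g)=\lct_x(\fc)\qquad(y\in\A^s).\leqno(1.2.1)$$
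If the $c_i$ form a regular sequence defining $Z$, then \cite[Theorem~1.1]{CDMO} identifies the minimal exponent of $Z$ with that of $g$ on $X\times(\A^s\setminus\{0\})$. By homogeneity and the properness of ${\mathbb P}^{s-1}$, this gives the first of the equalities
$$\alt_x(Z)=\min_{y\ne0}\alt_{(x,y)}(g),\qquad\lct_x(\fc)=\min\bigl(\alt_x(Z),s\bigr).\leqno(1.2.2)$$
For the second, see \cite[\S1]{CDMO}.
\sk
We need a more precise form of this relation, valid for arbitrary $c_i$. Let
$$B:=\bigoplus_{\beta\in{\mathbb N}^s}\OO_X\,\dd_t^\beta\delta$$
be the direct image of the ${\mathcal D}$-module $\OO_X$ by the graph embedding of $(c_1,\dots,c_s)$. Here $t_i\delta=c_i\delta$, and $\OO_X\delta$ is the first non-zero member of the Hodge filtration. The Kashiwara-Malgrange filtration $V$ on $B$ is a decreasing filtration by $\OO_X$-submodules such that $t_iV^\gamma\subset V^{\gamma+1}$ and $\dd_{t_i}V^\gamma\subset V^{\gamma-1}$. By \cite[Theorem~1]{BMS},
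$$\delta\in V^\gamma B_x\iff\gamma\les\lct_x(\fc).\leqno(1.2.3)$$
On the other hand, the module $\Bt_g:=\bigoplus_{j\in\Z}\OO_{X\times\A^s}\,\dd_z^j\delta_g$ carries Saito's microlocal $V$-filtration by quasi-coherent submodules \cite{Sa2}, and we have
$$\delta_g\in V^{>\gamma}\Bt_g\ \hbox{ near }(x,y)\iff\alt_{(x,y)}(g)>\gamma,\leqno(1.2.4)$$
see \cite[\S2]{CDMO}. Give $\Bt_g$ the grading with $\deg y_i=1$, $\deg\dd_z=-1$ and $\deg\delta_g=0$. By \cite[\S3]{CDMO}, each $V^\gamma\Bt_g$ is a graded submodule. The comparison theorem proved there says, for $P\in\OO_X[y_1,\dots,y_s]$ homogeneous of degree $m$ in $y$, that
$$P(y)\,\delta_g\in V^\gamma\Bt_g\iff P(\dd_t)\,\delta\in V^{\gamma-m}B.\leqno(1.2.5)$$
\msn
{\bf 1.3.~Valuations.} By a {\it valuation\/} on $X$ we mean $v=q\ord_E$, with $E$ a prime divisor over $X$ and $q$ a positive rational number. Its log discrepancy is $A(v):=qA_X(E)$. For a rational number $\theta\ges0$, the formula
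$$\vt\Bigl(\sum\nolimits_\mu\phi_\mu w^\mu\Bigr):=\min_\mu\bigl(v(\phi_\mu)+\theta|\mu|\bigr)$$
defines a valuation on $X\times\A^p$, which we call the {\it extension of $v$ with weight\/} $\theta$. It is monomial in a local equation of $E$ and in the $w_i$, so that
$$A(\vt)=A(v)+p\,\theta.\leqno(1.3.1)$$
If the center of $v$ contains $x$, then that of $\vt$ contains $(x,0)$.
\msn
{\bf Lemma~1.3.} {\it Let $F_1,\dots,F_m\in\m_x$ be non-zero, let $\fd\subset\m_x$ be an ideal, and let $0<c<\lct_x\bigl((F_1,\dots,F_m)+\fd\bigr)$. There are $\la_0\ges0$ and $\la_1,\dots,\la_m\in[0,1)$ with $\la_0+\dots+\la_m=c$ such that
$$A(v)\ges\la_0\,v(\fd)+\sum_{i=1}^m\la_i\,v(F_i)$$
for every valuation $v$ whose center contains $x$. If $\fd=0$, the terms with $\la_0$ are omitted.}
\msn
{\it Proof.} The summation formula for multiplier ideals \cite{Ta,JM} states that
$${\mathcal J}\bigl((\fa_0+\dots+\fa_m)^c\bigr)=\sum_{\la_0+\dots+\la_m=c}{\mathcal J}\bigl(\fa_0^{\la_0}\cdots\fa_m^{\la_m}\bigr).$$
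Take $\fa_0=\fd$ and $\fa_i=(F_i)$. The left-hand side is trivial at $x$, hence so is one summand. This gives the inequality. It also gives $\la_i<1$ for $i\ges1$, because $F_i$ vanishes on a divisor through $x$.
\msn
{\bf 1.4.~Adjunction.} Let $Z\subset X$ be a normal local complete intersection of codimension $r$ with ideal $I$. Let $\fa\subset\OO_X$ be an ideal not vanishing on $Z$, let $t\ges0$, and let $W\subsetneq Z$ be closed. By \cite[Theorem~8.1]{EM2} (see also \cite{EM1}) we have
$$\mld\bigl(W;Z,(\fa\,\OO_Z)^t\bigr)=\mld(W;X,I^r\fa^t),\leqno(1.4.1)$$
where the minimum is taken over the divisors with center contained in $W$. In particular, one of these pairs is log canonical at a point of $Z$ if and only if the other is. This applies near any point with $e_x(Z)>0$, since $Z$ has rational singularities there.

\bsn\bsn
\vbox{\centerline{\bf 2. Proof of the main theorems}
\bsn
We prove Theorems 3, 2 and 1 in this order, and then turn to the corollaries and to optimality.}
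\msn
{\bf 2.1.~Strict integral dependence.} The only calculation with the $V$-filtration is the following.
\msn
{\bf Proposition~2.1.} {\it Let $h,c_1,\dots,c_s\in\m_x$ be non-zero, and $\fc:=(c_1,\dots,c_s)$. Assume that $h^k\in\fc^{k+1}$ for some $k\ges1$. Then}
$$\alt_{(x,0)}\bigl(h+y_1c_1+\dots+y_{s'}c_{s'}\bigr)\les\lct_x(\fc)\qquad(0\les s'\les s).\leqno(2.1.1)$$
\msn
{\it Proof.} We may assume $X$ affine. Apply (1.2) to the $s+1$ functions $c_0:=h,c_1,\dots,c_s$, so that $g=y_0h+y_1c_1+\dots+y_sc_s$. Since $h$ is integral over $\fc$, the ideal they generate has threshold $\la:=\lct_x(\fc)$. Set $\eta:=(1,0,\dots,0)$. The function in (2.1.1) is the restriction of $g$ to a smooth subvariety through $(x,\eta)$. By (1.1)\,(a) it suffices to show that $\alt_{(x,\eta)}(g)\les\la$.
\sk
Suppose not. By (1.2.4) there is $P\in\OO(X)[y_0,\dots,y_s]$ with $P(x,\eta)\ne0$ and $P\delta_g\in V^{>\la}\Bt_g$. Since this submodule is graded, we may replace $P$ by one of its homogeneous components, say of degree $m$. Write
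$$P=\sum_{j=0}^mP_j(y_1,\dots,y_s)\,y_0^j.$$
Then $P_m\in\OO(X)$, and $P_m(x)=P(x,\eta)\ne0$.
\sk
By (1.2.3), $\delta$ has a non-zero class $[\delta]\in\Gr_V^\la B_x$. The operators $t_i$ and $\dd_{t_i}$ act $\OO_{X,x}$-linearly on $\bigoplus_\gamma\Gr_V^\gamma B_x$, with their usual commutation relations. By (1.2.5),
$$P(\dd_t)[\delta]=0.\leqno(2.1.2)$$
The hypothesis on $h$ gives
$$t_0^k\delta=h^k\delta\in\sum_{|\beta|=k+1}\OO_{X,x}\,t_1^{\beta_1}\cdots t_s^{\beta_s}\delta\subset V^{\la+k+1}B_x,$$
and hence $t_0^k[\delta]=0$ in $\Gr_V^{\la+k}B_x$. Let $l\ges0$ be the largest integer with $t_0^l[\delta]\ne0$. From the identity
$$t_0^{\,l+m}\dd_{t_0}^j=\sum_{i=0}^j(-1)^i\binom ji\frac{(l+m)!}{(l+m-i)!}\,\dd_{t_0}^{\,j-i}\,t_0^{\,l+m-i}\qquad(j\les m)$$
we see that $t_0^{l+m}\dd_{t_0}^j[\delta]=0$ for $j<m$, and that only the term $i=m$ survives for $j=m$. As $t_0$ commutes with $P_j(\dd_{t_1},\dots,\dd_{t_s})$, we obtain
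$$t_0^{\,l+m}P(\dd_t)[\delta]=(-1)^m\frac{(l+m)!}{l!}\,P_m\,t_0^l[\delta]\ne0.$$
This contradicts (2.1.2), and Proposition~(2.1) is proved.
\msn
{\bf 2.2.~Proof of Theorem~3.} Write $\fb=(h_1h_2,\dots,h_{2m-1}h_{2m})$ with $h_j\in\m_x$ non-zero. Since $\m_x^2$ is integrally closed, $f\in\m_x^2$, so $\alt_x(f)$ is finite. Let $v=q\ord_E$, where $E$ has center $\{x\}$ and $q$ is a positive integer. Put
$$N:=v(\fb)-1\ges1.$$
We first show that
$$\alt_x(f)\les A(v)/N.\leqno(2.2.1)$$
\sk
We have $v(h_j)\ges1$ and $v(h_{2i-1})+v(h_{2i})\ges N+1$. So we can choose integers $p_j$ with
$$1\les p_j\les v(h_j),\qquad p_{2i-1}+p_{2i}=N+1.$$
In particular $p_j\les N$. Introduce variables $w_{j,l}$ for $1\les j\les2m$ and $1\les l\les p_j$. Set
$$X':=X\times\A^{p_1+\dots+p_{2m}},\qquad x':=(x,0),\qquad u_j:=w_{j,1}\cdots w_{j,p_j}.$$
For $\ep\in\C$ consider the function
$$T_\ep:=f+\sum_{j=1}^{2m}y_j(u_j+\ep h_j)\quad\hbox{on}\quad X'\times\A^{2m}.$$
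Each $y_ju_j$ is a product of at least two distinct variables, so its minimal exponent is 1. By (1.1)\,(d), the minimal exponent of $T_0$ at $(x',0)$ is $\alt_x(f)+2m$. By (1.1)\,(b) we can therefore fix $\ep\ne0$ such that
$$\alt_{(x',0)}(T_\ep)\ges\alt_x(f)+2m.\leqno(2.2.2)$$
\sk
Let $\n\subset\OO_{X',x'}$ be the ideal generated by all the $w_{j,l}$, and set
$$c_j:=u_j+\ep h_j,\qquad\fc:=(c_1,\dots,c_{2m})+\n^N.$$
We claim that $f^k\in\fc^{k+1}$ for some $k$. Let $\nu$ be any valuation on $X'$ whose center contains $x'$. Since $\ep h_j=c_j-u_j$, $\n^N\subset\fc$ and $p_j\les N$, we have
$$\nu(h_j)\ges\min\bigl(\nu(\fc),\,p_j\,\nu(\n)\bigr)\ges\frac{p_j}N\,\nu(\fc).$$
Hence $\nu(f)\ges\nu(\fb)\ges\frac{N+1}N\nu(\fc)$. By the valuative criterion, $f^N$ is integral over $\fc^{N+1}$. There is then an integer $i_0$ with $f^{Ni}\in\fc^{(N+1)(i-i_0)}$ for all $i\ges i_0$. The claim follows with $k=Ni$ and $i\gg0$.
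\sk
Now apply Proposition~(2.1) to $h=f$, taking as generators of $\fc$ the $c_j$ followed by the monomials generating $\n^N$. With $s'=2m$ it gives
$$\alt_{(x',0)}(T_\ep)\les\lct_{x'}(\fc).\leqno(2.2.3)$$
\sk
It remains to estimate this threshold. Let $\vt$ be the extension of $v$ to $X'$ with weight 1. Then $\vt(c_j)\ges p_j$ and $\vt(\n^N)=N$, and $A(\vt)=A(v)+\sum_jp_j$ by (1.3.1). For $0<c<\lct_{x'}(\fc)$, Lemma~(1.3) gives $\la_0\ges0$ and $\la_j\in[0,1)$ with sum $c$ such that
$$\la_0N+\sum_{j=1}^{2m}\la_jp_j\les A(v)+\sum_{j=1}^{2m}p_j.$$
Using $\la_j<1$ and $p_j\les N$, we get
$$cN\les A(v)+\sum_{j=1}^{2m}\bigl(p_j+\la_j(N-p_j)\bigr)\les A(v)+2mN.$$
Thus $\lct_{x'}(\fc)\les A(v)/N+2m$. Together with (2.2.2) and (2.2.3), this proves (2.2.1).
\sk
Letting $q\to\infty$ in (2.2.1), we find that $\alt_x(f)\les A_X(E)/\ord_E(\fb)$ for every $E$ with center $\{x\}$. A divisor computing $\lct_x(\fb+\m_x^K)$ has this center. Therefore
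$$\alt_x(f)\les\lct_x(\fb+\m_x^K)\les\lct_x(\fb)+\frac{\dim X}K,$$
where the last inequality is the subadditivity of thresholds, a consequence of the summation formula. Theorem~3 follows by letting $K\to\infty$.
\msn
{\bf Corollary~2.2.} {\it Let $Z$ be defined at $x$ by a regular sequence $f_1,\dots,f_r$ generating $I$. If $f_r$ is integral over a decomposable ideal $\fb$, then $\alt_x(Z)\les\lct_x(I+\fb)$.}
\msn
{\it Proof.} Near $y=(0,\dots,0,1)$, the function $\sum_iy_if_i$ is a unit times a smooth pull-back of
$$g':=f_r+y_1f_1+\dots+y_{r-1}f_{r-1}\quad\hbox{on}\quad X\times\A^{r-1}.$$
So $\alt_x(Z)\les\alt_{(x,0)}(g')$ by (1.2.2). At $(x,0)$, the function $g'$ is integral over the decomposable ideal generated by $\fb$ and the $y_if_i$ with $i<r$. This ideal is contained in the pull-back of $I+\fb$. The assertion now follows from Theorem~3.
\msn
{\bf 2.3.~Proof of Theorem~2.} By Corollary~(2.2) and (1.4.1), it is enough to prove the proposition below, in which $\fb$ is arbitrary. Note that its hypothesis implies $\fb\,\OO_Z\ne0$ at $x$, since $\lct_x(I)=r$. The use of a Fermat polynomial to reach an integral exponent is taken from \cite[\S3.1]{Ch}, where it is attributed to Musta\c t\u a.
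\msn
{\bf Proposition~2.3.} {\it Let $Z$ be defined at $x$ by a regular sequence $f_1,\dots,f_r$ generating $I$, and let $\fb\subset\m_x$ be an ideal. Let $e>0$ be a rational number such that
$$\alt_x(Z)\ges r+e,\qquad\lct_x(I+\fb)\ges r+e.$$
Then every valuation $v$ on $X$ whose center contains $x$ satisfies}
$$A(v)\ges v(f_1)+\dots+v(f_r)+e\,v(\fb).\leqno(2.3.1)$$
\msn
{\it Proof.} Set $k:=\lfloor e\rfloor+1$, and write $k-e=p/q$ with integers $1\les p\les q$. The polynomial $\phi:=w_1^q+\dots+w_p^q$ satisfies
$$\alt_0(\phi)\ges\lct_0(\phi)=k-e,\qquad\alt_0(z\phi)=k-e,\leqno(2.3.2)$$
where $z$ is a further variable and the last equality is (1.2.1). Let $c_1,\dots,c_s$ be non-zero generators of $\fb$, and set $G_j:=\sum_l\mu_{j,l}c_l$ for $1\les j\les k$, with $\mu=(\mu_{j,l})\in\A^{ks}$ general. Define $Z'\subset X\times\A^p$ near $(x,0)$ by the $r+k$ functions
$$f_1,\ \dots,\ f_r,\quad G_1,\ \dots,\ G_{k-1},\quad G_k+\phi.\leqno(2.3.3)$$
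The zero set of $I+\fb$ has codimension at least $\lct_x(I+\fb)\ges r+k-1$ at $x$. Hence the first $r+k-1$ of these functions form a regular sequence. The last one is monic in $w_1$, so the whole sequence is regular. We will show that
$$\alt_{(x,0)}(Z')\ges r+k.\leqno(2.3.4)$$
\sk
For $j=k-1$ and $j=k$, set
$$\Gamma_j:=\sum_{i=1}^ry_if_i+\sum_{i=1}^jz_iG_i\quad\hbox{on}\quad X\times\A^r\times\A^j.$$
We first check that
$$\alt_{(x,y,z)}(\Gamma_j)\ges r+e\quad\hbox{for all}\quad(y,z)\ne0.\leqno(2.3.5)$$
If $z=0$, then $y\ne0$, and this follows from (1.2.2) by restricting to $\{z=0\}$. On the open set $\{z\ne0\}$, regard the $\mu_{i,l}$ as additional variables. Then $\Gamma_j$ is the pull-back of $\sum_iy_if_i+\sum_l\zeta_lc_l$ under the map given by $\zeta_l=\sum_{i\les j}z_i\mu_{i,l}$, and this map is smooth there. By (1.2.1), the minimal exponent of the pull-back is at least $\lct_x(I+\fb)$ at every point over $x$. By (1.1)\,(c), the same holds after fixing a general $\mu$. This proves (2.3.5).
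\sk
The function attached to the sequence (2.3.3) as in (1.2) is
$$T:=\Gamma_k+z_k\phi=\Gamma_{k-1}+z_k(G_k+\phi).$$
Consider a point $Q$ over $(x,0)\in X\times\A^p$ with $(y,z)\ne0$.
\sk
If $z_k\ne0$ at $Q$, the analytic coordinates $w_i':=z_k^{1/q}w_i$ give $T=\Gamma_k+\phi(w')$. Then $\alt_Q(T)\ges r+k$ by (1.1)\,(d), (2.3.2) and (2.3.5).
\sk
If $z_k=0$ at $Q$, then $(y,z_1,\dots,z_{k-1})\ne0$. Consider the family
$$\Gamma_{k-1}+z_k(\ep G_k+\phi)\qquad(\ep\in\C).$$
Its member for $\ep=0$ is the sum of $\Gamma_{k-1}$ and $z_k\phi$, which have no variable in common. Its minimal exponent at $Q$ is therefore at least $r+k$, for the same three reasons. Each member with $\ep\ne0$ is obtained from $T$ by the automorphism $(z_k,w)\mapsto(\ep z_k,\ep^{-1/q}w)$, which fixes $Q$. So $\alt_Q(T)\ges r+k$ by (1.1)\,(b).
\sk
By (1.2.2) this proves (2.3.4), and it shows that the ideal generated by (2.3.3) has threshold $r+k$ at $(x,0)$. Apply Lemma~(1.3) to these $r+k$ functions, with $\fd=0$ and $c=r+k-\sigma$ for a small $\sigma>0$. The $\la_i$ are less than 1 and have sum $c$, so each is at least $1-\sigma$. Let $\vt$ be the extension of $v$ with weight $v(\fb)/q$. It takes a value at least $v(\fb)$ on $G_1,\dots,G_{k-1}$ and on $G_k+\phi$. By (1.3.1) we obtain
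$$A(v)+(k-e)\,v(\fb)=A(\vt)\ges(1-\sigma)\Bigl(\sum_{i=1}^rv(f_i)+k\,v(\fb)\Bigr).$$
Letting $\sigma\to0$ gives (2.3.1). This proves Proposition~(2.3), and with it Theorem~2.
\msn
{\bf 2.4.~Proof of Theorem~1.} Let $W$ be the closure of $\xi$, with reduced ideal $I_W\subset\OO_X$. Since $\OO_{Z,\xi}$ is not regular, the images in $\m_\xi/\m_\xi^2$ of $r$ generators of $I$ are linearly dependent. So $d\ges2$.
\sk
Choose $f_r\in I\cap\m_\xi^d$ outside $\m_\xi I$, and complete it to a system of generators $f_1,\dots,f_r$ of $I$. At a general closed point $x\in W$, these functions generate the ideal of $Z$, we have $f_r\in I_W^d$, and $e_x(Z)=e$. The ideal $I_W^d=I_W\cdot I_W^{d-1}$ is decomposable at $x$. By Theorem~2, the pair $(Z,(I_W\OO_Z)^{de})$ is log canonical in a neighborhood of $x$, which contains $\xi$. This is (1). Since $\ord_E(\m_\xi)\ges1$, (2) follows.
\msn
{\bf Remark~2.4.} Let $d_i$ be the order of $f_i$ at $\xi$, so that $d_r=d$. Applying (2.3.1) to the order of vanishing along $W$ gives
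$$\codim_ZW\ges de+\sum_{i=1}^r(d_i-1).\leqno(2.4.1)$$
The right-hand side is at least $2e+1$. So (2.4.1) refines the bounds $2k+1$ and $2k+2$ for the codimension of the singular locus of a $k$-Du~Bois and of a $k$-rational local complete intersection, which are due to \cite{MP2} and \cite{CDM1}.
\msn
{\bf 2.5.~Proof of the corollaries.} Corollary~1 follows from (2) and the characterizations recalled in the introduction. In the $k$-rational case we also use that log discrepancies are integers, as $Z$ is Gorenstein. For the last assertion, note that an exceptional divisor centered at a smooth point has log discrepancy at least 2.
\sk
For Corollary~2, the ideal $\fb:=(x_1\dd_1f,\dots,x_n\dd_nf)$ is decomposable because $f\in\m_x^2$. It is classical that $f$ is integral over $\fb$. Indeed, along a formal arc $\gamma(t)$ through $x$ we have
$$t\frac d{dt}f(\gamma)=\sum_{x_i(\gamma)\ne0}\frac{t\,x_i(\gamma)'}{x_i(\gamma)}\,(x_i\dd_if)(\gamma).$$
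The fractions belong to $\C[[t]]$, and the left-hand side has the same order as $f(\gamma)$. Since $\fb\subset\m_xJ_f$, we get (4) from Theorem~3 and (5) from Theorem~2.
\sk
For Corollary~3, we may assume that $S:=\Sing Z$ is non-empty. Let $\pi_m:Z_m\to Z$ be the $m$th jet scheme, viewed inside the jet scheme $X_m$ of $X$. Since $Z$ has rational singularities, $Z_m$ is an irreducible local complete intersection of codimension $r(m+1)$ in $X_m$, see \cite{Mu1}. It is smooth outside $\pi_m^{-1}(S)$. Theorem~1, (1.4.1) and the description of minimal log discrepancies by contact loci \cite[\S7]{EM2} give
$$2e\les\mld(S;Z)=\mld(S;X,I^r)\les\codim_{X_m}\pi_m^{-1}(S)-r(m+1).$$
The right-hand side is the codimension of $\pi_m^{-1}(S)$ in $Z_m$. If $e>3/2$, it is at least 4. A local complete intersection which is regular in codimension 3 is locally factorial by Grothendieck's theorem \cite[XI, Corollaire~3.14]{Gr}. This proves Corollary~3.
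\msn
{\bf 2.6.~Optimality.} We begin with Theorem~1.
\msn
{\bf Example~2.6.} Let $Z\subset\A^n$ be defined by general forms of degrees $2\les d_1\les\dots\les d_r$ with $\sum_id_i<n$. By \cite{CDM2},
$$e_0(Z)=\Bigl(n-\sum_id_i\Bigr)\big/d_r.$$
We have $d_0(Z)=d_r$. The blow-up of the vertex is a log resolution, and its exceptional divisor $E$ has $A_Z(E)=n-\sum_id_i$ and $\ord_E(\m_0)=1$. Thus (1) is an equality for $E$, and $\mld_0(Z)=d_0(Z)\,e_0(Z)$. Quadric cones in $2k+2$ and $2k+3$ variables show that the bounds $2k$ and $2k+1$ in Corollary~1 are attained.
\ms
Theorems 2 and 3 are sharp for each ideal separately.
\msn
{\bf Proposition~2.6.} {\it Let $\fb\subset\OO_{X,x}$ be decomposable, and let $f_1,\dots,f_r$ be general linear combinations of a system of generators of $\fb$. Then $\alt_x(f_1)=\lct_x(\fb)$. If $r<\lct_x(\fb)$, the $f_i$ define a complete intersection $Z$ with}
$$e_x(Z)=\lct_x(\fb)-r=\lct_x(Z,\fb\,\OO_Z).$$
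\msn
{\it Proof.} Assume $r=1$ or $r<\lct_x(\fb)$. The $f_i$ form a regular sequence at $x$, since the zero set of $\fb$ has codimension at least $r$. The argument used for (2.3.5) on $\{z\ne0\}$ shows that $\sum_iy_if_i$ has minimal exponent at least $\lct_x(\fb)$ at every $(x,y)$ with $y\ne0$. So $\alt_x(Z)\ges\lct_x(\fb)$ by (1.2.2). The opposite inequality is Corollary~(2.2).
\sk
Now let $r<\lct_x(\fb)$. Theorem~2 gives $\lct_x(Z,\fb\,\OO_Z)\ges e_x(Z)$. Conversely, suppose that $(Z,(\fb\,\OO_Z)^t)$ is log canonical at $x$. Then so is $(X,I^r\fb^t)$ by (1.4.1), and hence so is $(X,\fb^{r+t})$, because $I\subset\fb$. Therefore $t\les\lct_x(\fb)-r$, which completes the proof.
\msn
{\bf Remark~2.6.} Corollary~1 has no converse. For $n\ges3$ and $M\ges2$, the hypersurface
$$x_1x_2+x_3^M+\dots+x_n^M=0$$
has a compound Du~Val singularity at the origin, with minimal log discrepancy $n-2$. By (1.1)\,(d) it has $e_0=(n-2)/M$, which tends to 0 as $M$ grows.

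\end{document}
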